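\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}

\title[Joint ergodicity in arbitrary characteristic]{Seminorms and joint ergodicity for polynomial averages in arbitrary characteristic}
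\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study multiple ergodic averages along polynomials for actions of $R^d$, where $R$ belongs to a class of commutative rings containing all finitely generated rings, all finitely generated fields and all countable perfect fields. The degrees and the characteristic are arbitrary. We show that each function is controlled by box seminorms along the groups generated by the differences between its own polynomial and the others. This sharpens the known estimates even for $\Z^d$. We deduce that the joint ergodicity conjecture of Donoso, Koutsogiannis and Sun holds over all these rings, and that independent polynomials have the large intersection property. The algebraic input is an ascending chain condition. Some such condition is needed: we show that the conjecture is false over $\Z[x_1,x_2,\dots]$.
\end{abstract}

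\maketitle

\section{Introduction}

\subsection{Characteristic factors for polynomial averages}

Let a countable abelian group $H$ act on a probability space $(X,\mathcal B,\mu)$ by measure preserving maps $T_g$. The mean ergodic theorem identifies the average of $T_gf$ over a subgroup with a conditional expectation. No comparable formula is available for the multiple averages
\begin{equation}\label{avg}
\E_{n\in G}\,T_{p_1(n)}f_1\cdots T_{p_k(n)}f_k,
\end{equation}
where $p_1,\dots,p_k\colon G\to H$ are polynomial maps. They converge in $L^2(\mu)$ by theorems of Walsh \cite{W} and Zorin-Kranich \cite{ZK}, whose proofs do not describe the limit. To describe it one looks for seminorms of the $f_i$ whose vanishing forces \eqref{avg} to vanish.

For $H=\Z$ such seminorms were found by Host and Kra \cite{HK} and Leibman \cite{Lei}. For general polynomials $\Z^L\to\Z^d$ the first estimates in terms of finitely many explicit subgroups are due to Donoso, Koutsogiannis and Sun \cite{DKS}. They followed the coefficients through Bergelson's PET induction \cite{B} and then applied the concatenation theorem of Tao and Ziegler \cite{TZ}. Two improvements followed. Put $p_0=0$. In \cite{DFKS}, the function $f_i$ is controlled using the \emph{leading} coefficients of the $p_i-p_j$, $j\ne i$. Koutsogiannis, Kuca and Sun \cite{KKS} are able to use all the nonconstant coefficients, but their seminorm involves \emph{every} difference $p_j-p_{j'}$.

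Multiple recurrence for polynomials is known over arbitrary countable integral domains \cite{BLM}, but in positive characteristic much less is known about limits. There is a Weyl theorem over $\F_q[t]$ \cite{BL}, and there are counting results over large finite fields under an equidistribution hypothesis \cite{AB}. The method of \cite{DKS} does not carry over when the degree reaches the characteristic. Over $\F_2[t]$, for example, the derivative of $n^3$ in the direction $m$ is $mn^2+m^2n+m^3$. For every $m$ its values lie in a coset of a subgroup of infinite index, and the linear span of the coefficients does not detect this subgroup.

We obtain seminorm estimates in every characteristic. Call a commutative ring \emph{essentially of finite type} if it is a localization of a finitely generated algebra over $\Z$ or over a countable perfect field. Examples are $\F_q[t]$, $\F_q(t)$, $\overline{\F}_q$, $\Z[t_1,\dots,t_e]$, $(\Z/4\Z)[t]$ and all countable fields of characteristic zero. For a map $p\colon G\to H$, let
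\[H(p)\coloneqq\langle p(n)-p(0)\colon n\in G\rangle\]
be the additive group generated by its increments.

\begin{theorem}[Seminorm control]\label{A}
Let $R$ be essentially of finite type and let $p_1,\dots,p_k\colon R^L\to R^d$ be polynomials with coefficients in $R^d$. Put $p_0=0$ and $H_{i,j}=H(p_i-p_j)$. On every $R^d$-system, the average \eqref{avg} is $0$ provided that, for some $i$,
\[\|f_i\|_{(H_{i,j}^{\times s})_{0\le j\le k,\ j\neq i}}=0\quad\text{for all }s\ge1.\]
If $R$ is a field, or a finitely generated module over $\Z$ or $\F_q[t]$, then a single value of $s$, depending only on the polynomials, suffices.
\end{theorem}

The seminorms are defined in Section~\ref{s:back}. The full result, Theorem~\ref{main}, concerns polynomial maps between abstract abelian groups. For $R=\Z$, Theorem~\ref{A} has the advantages of both \cite{DFKS} and \cite{KKS}: it uses all the nonconstant coefficients, and only the differences involving $p_i$.

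\subsection{Joint ergodicity and large intersections}

A tuple $(T_{p_1(n)},\dots,T_{p_k(n)})_{n\in G}$ is \emph{jointly ergodic} if \eqref{avg} equals $\prod_i\int f_i\,d\mu$ for all bounded $f_i$. When $k=1$ the sequence is called \emph{ergodic}. Berend and Bergelson \cite{BB} characterized joint ergodicity for linear iterates, and the polynomial analogue for $\Z^d$-systems was conjectured in \cite[Conjecture~1.5]{DKS}. After partial results in \cite{DKS,DFKS,FK,FK2}, that conjecture was proved in \cite{KKS}; see \cite{Ku} for a survey. We show that it holds in every characteristic.

\begin{theorem}\label{B}
Let $R$ be essentially of finite type, $p_1,\dots,p_k\colon R^L\to R^d$ polynomials and $(X,\mathcal B,\mu,(T_g)_{g\in R^d})$ a system. Then $(T_{p_1(n)},\dots,T_{p_k(n)})_{n\in R^L}$ is jointly ergodic if and only if
\begin{itemize}
\item[(i)] $(T_{p_i(n)-p_j(n)})_{n\in R^L}$ is ergodic for $\mu$ whenever $1\le i<j\le k$; and
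\item[(ii)] $(T_{p_1(n)}\times\dots\times T_{p_k(n)})_{n\in R^L}$ is ergodic for $\mu^{\otimes k}$.
\end{itemize}
\end{theorem}

The next application needs no ergodicity. Call $p_1,\dots,p_k$ \emph{independent} if, for $\bp=(p_1,\dots,p_k)$, the group $H(\bp)$ has finite index in $H(p_1)\times\dots\times H(p_k)$.

\begin{theorem}\label{C}
Let $R$ be essentially of finite type and let $p_1,\dots,p_k\colon R^L\to R^d$ be independent polynomials vanishing at $0$. On every $R^d$-system the following hold.
\begin{itemize}
\item[(i)] The average \eqref{avg} is $0$ if some $f_i$ is orthogonal to all eigenfunctions of $H(p_i)$, the invariant functions included.
\item[(ii)] For all $A\in\mathcal B$ and $\varepsilon>0$, the set of $n\in R^L$ with
\[\mu\big(A\cap T_{p_1(n)}^{-1}A\cap\dots\cap T_{p_k(n)}^{-1}A\big)>\mu(A)^{k+1}-\varepsilon\]
is syndetic.
\end{itemize}
\end{theorem}

For iterates $T_i^{P_i(n)}$ with linearly independent $P_i\in\Z[n]$, this is a theorem of Frantzikinakis and Kuca \cite{FK}.

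\begin{example}\label{ex}
Let $R=\F_q[t]$, and let $P_1,\dots,P_k\in R[n]$ be linearly independent over $R$, with no exponent divisible by the characteristic. One may take $n^3+n$ and $n^3$ when $q=2$. The maps $p_i=P_ie_i$ into $R^k$ are independent by Lemma~\ref{indep}. So by Theorem~\ref{C} and the correspondence principle, every $E\subseteq R^k$ satisfies
\[d^*\big(E\cap(E-P_1(n)e_1)\cap\dots\cap(E-P_k(n)e_k)\big)>d^*(E)^{k+1}-\varepsilon\]
for a syndetic set of $n$, where $d^*$ is upper Banach density.
\end{example}

The finiteness assumption on $R$ cannot be dropped, even for domains of characteristic zero.

\begin{theorem}\label{D}
Let $R=\Z[x_1,x_2,\dots]$. There is a weakly mixing $R$-system for which $(T_{n^2},T_{2n^2})_{n\in R}$ satisfies conditions (i) and (ii) of Theorem~\ref{B} and is not jointly ergodic.
\end{theorem}

\begin{remark*}
We do not know whether Theorem~\ref{B} holds for every countable Noetherian ring, or whether one value of $s$ always suffices in Theorem~\ref{A}. Already over $\Z$, the number $s$ cannot be bounded in terms of $k$ and the degree alone (Example~\ref{det}).
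\end{remark*}

\subsection{Method and organization}

We neither compute coefficients nor use the concatenation theorem. We prove Theorem~\ref{A} for functions invariant under a subgroup $K$, by downward induction on $K$. For such a function, PET induction gives control along \emph{some} subgroups in which $K$ has infinite index (Proposition~\ref{pet}). The inductive hypothesis applies to each of them. Used on a Host--Kra cube space, it lets us exchange that subgroup for the groups $H_{i,j}$ (Proposition~\ref{exchange}). Hilbert's basis theorem makes the induction well founded.

The van der Corput operation and the order in which we apply it follow Walsh's reduction \cite{W}. Ascending chains of subgroups already drive the concatenation argument in \cite{DKS}. The idea of replacing the directions of a seminorm one at a time is the seminorm smoothing of \cite{FK,FK2}. There the control is passed back and forth between two functions, whereas our exchange stays at one function. For the applications we adapt the degree lowering method of Peluse and Prendiville \cite{P,PP}, in the ergodic form developed in \cite{F,BFM,FK}.

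Section~\ref{s:back} collects standard facts. Section~\ref{s:range} contains the algebra and the counterexamples, and Section~\ref{s:pet} the PET induction. In Section~\ref{s:char} we state the general theorem and reduce it and its applications to two propositions, which are proved in Sections~\ref{s:low} and~\ref{s:ex}.

\subsection{Definitions and notation}

The groups $G$ and $H$ are countable and abelian. An \emph{$H$-system} is a measure preserving action of $H$ on a standard probability space. We write $T_gf=f\circ T_g$, $\Delta_gf=f\cdot T_gf$ and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_r}$ for $h\in H^r$. For a subgroup $K$, the $\sigma$-algebra of $K$-invariant sets is $\cI(K)$. Functions are bounded and real valued, except where characters or eigenfunctions appear.

For $q\colon G\to H$ put $\partial_mq(n)=q(n+m)-q(n)$. The map $q$ is a \emph{polynomial of degree at most $b$} if all its $(b+1)$-fold derivatives vanish. For a finite set $\Phi$, the symbol $\E_{n\in\Phi}$ is the ordinary average. For a group $G$, the symbol $\E_{n\in G}$ is the common limit along all F\o lner sequences, taken in $L^2$ for functions.

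\section{Background material}\label{s:back}

\subsection{Convergence and the Cauchy--Schwarz inequality}

\begin{theorem}[\cite{W,ZK}]\label{conv}
For polynomials $p_1,\dots,p_k\colon G\to H$ and bounded functions on an $H$-system, the averages \eqref{avg} converge in $L^2$ along every F\o lner sequence, to a limit independent of the sequence.
\end{theorem}

If a bounded sequence has an average along all F\o lner sequences, then its averages over all translates of a large F\o lner set are uniformly close to the limit. We use two consequences freely. The same limit is obtained along any asymptotically invariant sequence of probability measures. Also, a polynomial average in several variables may be computed as an iterated average, in any order.

Let $r\ge1$ and let $\Phi$ be a finite set. A function $c$ on $\Phi^r$ is of \emph{lower order} if it is a product of $1$-bounded functions, each independent of some coordinate. For such $c$ and real $a$, applying Cauchy--Schwarz $r$ times gives
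\begin{equation}\label{box}
\big|\E_{h\in\Phi^r}a(h)c(h)\big|^{2^r}\le\E_{h^0,h^1\in\Phi^r}\prod_{\omega\in\{0,1\}^r}a(h^\omega),\qquad h^\omega\coloneqq(h_1^{\omega_1},\dots,h_r^{\omega_r}).
\end{equation}

\subsection{Host--Kra factors}

We recall the constructions of \cite{HK,Ho}; see \cite{TZ} for countable abelian groups. Let $\cK=(K_1,\dots,K_e)$ be a list of subgroups of $H$. The cube measure $\mu_\cK$ on $X^{2^e}$ is determined by
\[\int\bigotimes_{\omega\in\{0,1\}^e}f_\omega\,d\mu_\cK=\E_{h\in K_1\times\dots\times K_e}\int\prod_\omega T_{\omega\cdot h}f_\omega\,d\mu.\]
It is invariant under the diagonal action of $H$, and $\mu_\emptyset=\mu$. For $e\ge1$ the \emph{box seminorm} is given by $\|f\|_\cK^{2^e}=\int f^{\otimes2^e}d\mu_\cK$, and the integral above is at most $\prod_\omega\|f_\omega\|_\cK$ in absolute value. The functions $\E_h\prod_{\omega\ne0}T_{\omega\cdot h}f_\omega$ generate an invariant $\sigma$-algebra $Z_\cK$, and
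\[\|f\|_\cK=0\iff\E(f|Z_\cK)=0.\]
In particular $Z_K=\cI(K)$. We write $\Pi_\cK=\E(\cdot|Z_\cK)$. The list $\cH^{\times t}$ consists of $t$ copies of the list $\cH$, and $Z_{\cK,\cH^{\times\infty}}\coloneqq\bigvee_tZ_{\cK,\cH^{\times t}}$.

\begin{lemma}\label{hk}
Let $\cK$ be a list of length $e\ge1$ and let $K,K'$ be subgroups of $H$.
\begin{itemize}
\item[(i)] $\|f\|_{\cK,K}^{2^{e+1}}=\E_{g\in K}\|\Delta_gf\|_\cK^{2^e}=\E_{h\in K_1\times\dots\times K_e}\|\E(\Delta_hf|\cI(K))\|_2^2$.
\item[(ii)] $Z_\cK\subseteq Z_{\cK,K}$, and $\|f\otimes f\|_\cK\le\|f\|_{\cK,K}^2$ on $X\times X$.
\item[(iii)] On the system $(X^{2^e},\mu_\cK)$ we have $\|f^{\otimes2^e}\|_{\cK'}=\|f\|_{\cK,\cK'}^{2^e}$ for every nonempty list $\cK'$.
\item[(iv)] $Z_{\cK,K'}\subseteq Z_{\cK,K}$ if $\cI(K')\subseteq\cI(K)$, or if $K'\cap K$ has finite index in $K$.
\item[(v)] The projections $\Pi_\cK$, including those of the form $\Pi_{\cK,\cH^{\times\infty}}$, commute with one another.
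\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iii) are changes in the order of averaging. Part (ii) and the first case of (iv) follow from the last expression in (i). For the second case, the terms of the middle expression are nonnegative, so $\|f\|_{\cK,K'}\le\|f\|_{\cK,K'\cap K}\le C\|f\|_{\cK,K}$.

For (v), let $\mathcal A$ be an invariant $\sigma$-algebra and $f\in L^\infty(\mathcal A)$. Working in the factor $\mathcal A$, write $f=f'+f''$, where $f'$ is measurable for $Z_\cK(\mathcal A)\subseteq Z_\cK$ and $\|f''\|_\cK=0$. Then $\Pi_\cK f=f'$. Thus the self-adjoint operator $\Pi_\cK$ preserves $L^2(\mathcal A)$, and so it commutes with $\E(\cdot|\mathcal A)$. Infinite lists follow by taking limits.
\end{proof}

\subsection{Eigenfunctions}

Let $\cE(K)\subseteq Z_{K,K}$ be the factor spanned by the eigenfunctions of $K$. A function is orthogonal to it exactly when its spectral measure on $\widehat K$ has no atoms. If $K$ acts ergodically, then $\cE(K)=Z_{K,K}=Z_{H,H}$ is the Kronecker factor of the $H$-system. If $K$ acts weakly mixingly, then $Z_{K^{\times\infty}}$ is trivial. Put
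\begin{equation}\label{D2}
\cD_Kf\coloneqq\E_{g,g'\in K}T_gf\cdot T_{g'}f\cdot T_{g+g'}f=\E_{g\in K}T_gf\cdot\E(\Delta_gf|\cI(K)).
\end{equation}
Call $u$ a \emph{$K$-Wiener function} if, for almost every $x$,
\[u(T_gx)=\sum_{\chi\in\widehat K}u_\chi(x)\chi(g)\quad(g\in K),\qquad\sum_\chi|u_\chi(x)|<\infty.\]
For each fixed $\chi$, the mean ergodic theorem identifies $u_\chi$ with the projection of $u$ on the $\chi$-eigenspace. As $K$ has countably many eigenvalues, $\E(u|\cE(K))$ is then also a $K$-Wiener function.

\begin{lemma}\label{wiener}
The functions $\cD_Kf$ are $K$-Wiener functions and span a dense subspace of $L^1(Z_{K,K})$.
\end{lemma}

\begin{proof}
On an ergodic component of $K$ with unimodular eigenfunctions $e_\chi$, we have $\cD_Kf=\sum_\chi|\hat f(\chi)|^2\hat f(\chi)e_\chi$, and the series converges absolutely. If $f\in L^\infty(Z_{K,K})$ annihilates the span, then $\|f\|_{K,K}^4=\int f\,\cD_Kf\,d\mu=0$, so $f=0$.
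\end{proof}

\section{Subgroups generated by polynomials}\label{s:range}

\subsection{Noetherian families}

Given polynomials $p_0,\dots,p_k\colon G\to H$, let $\cP$ be the group of maps generated by the constants and the translates of the $p_i-p_j$. Let $\cL$ be the set of finite sums of groups $H(q)$ with $q\in\cP$.

\begin{definition*}
The family $p_0,\dots,p_k$ is \emph{Noetherian} if $\cL$ satisfies the ascending chain condition. It has \emph{finite height} if moreover there is a bound on the length of chains in $\cL$ in which every term has infinite index in the next.
\end{definition*}

If $H$ is finitely generated, every family has finite height. This covers integer valued polynomials $\Z^L\to\Z^d$.

\begin{proposition}\label{rings}
If $R$ is essentially of finite type, every family of polynomials $R^L\to R^d$ with coefficients in $R^d$ is Noetherian. It has finite height if $R$ is a field, or a finitely generated module over $\Z$ or $\F_q[t]$.
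\end{proposition}

\begin{proof}
For $j\ge1$ let $R^{(j)}$ be the subring generated by the $j$th powers. We claim that $R$ is a Noetherian $R^{(j)}$-module. This is clear for $\Z$ and finite fields. If $F$ is an infinite field, then $F^{(j)}$ is an infinite subfield, because $y^{-1}=y^{j-1}(y^{-1})^j$. Interpolating $\lambda\mapsto(x+\lambda)^j$ at $j+1$ points of $F^{(j)}$ gives $jx\in F^{(j)}$ for all $x\in F$. Hence
\begin{equation}\label{waring}
F^{(j)}=F\quad\text{if $j\ne0$ in $F$},
\end{equation}
and $F^{(j)}=F$ for all $j$ if $F$ is perfect. The claim passes to quotients. It passes from $R$ to $R[t]$, which is finite over the Noetherian ring $R^{(j)}[t^j]$. It passes to $S^{-1}R$, which is the localization of the $R^{(j)}$-module $R$ at $\{s^j\colon s\in S\}$. This proves the claim.

Let $b$ bound the formal degrees in the family, and let $\cM$ be the group of formal polynomials of degree at most $b$ with coefficients in $R^d$ and no constant term. It is a module over the ring generated by the dilations $q(n)\mapsto q(\lambda n)$, $\lambda\in R$. This ring acts on a coefficient of degree $j$ through $R^{(j)}$, so $\cM$ is Noetherian. For $K\in\cL$, the set $\cM_K=\{q\in\cM\colon H(q)\subseteq K\}$ is a submodule, and $K=\sum_{q\in\cM_K}H(q)$. So $\cL$ satisfies the ascending chain condition.

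If $R$ is a field, $\cM$ has finite length. If $R$ is finite over $\Z$, then $R^d$ is finitely generated. Suppose finally that $R$ is finite over $\F_\ell[t]$, with $\ell$ prime. Let $P(n)=(n^v)_{0<|v|\le b}$, and let $\delta$ act on $\cM$ and on $H(P)$ as dilation by $t$. Both are finitely generated $\F_\ell[\delta]$-modules. Let $K\subseteq K'$ be members of $\cL$ for which $\cM_K$ and $\cM_{K'}$ have the same rank, so that $\pi\cM_{K'}\subseteq\cM_K$ for some nonzero $\pi\in\F_\ell[\delta]$. Every $q\in\cM_{K'}$ equals $\phi\circ P$ for a linear map $\phi$, and $\phi(\pi H(P))=H(\pi q)\subseteq K$. Since $H(P)/\pi H(P)$ is finite, $H(q)$ is finite modulo $K$. Thus $K'/K$ is finite, and the rank of $\cM$ bounds the height.
\end{proof}

\begin{lemma}\label{indep}
Let $R$ be an infinite domain, essentially of finite type, whose nonzero ideals have finite index. Let $P_1,\dots,P_k\in R[n]$ be linearly independent and involve only exponents that are nonzero in $R$. Then the values of $(P_1,\dots,P_k)$ generate a subgroup of finite index in $R^k$.
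\end{lemma}

\begin{proof}
Let $A$ be the set of exponents and $P(n)=(n^a)_{a\in A}$. It suffices to show that the subring $U$ generated by $P(R)$, which equals its additive span, has finite index in $R^A$.

Let $F$ be the fraction field. By \eqref{waring}, the subring generated by $P(F)$ projects onto each factor of $F^A$. If the kernels of these projections are distinct, it equals $F^A$ by the Chinese remainder theorem. Otherwise there are $a\ne a'$ in $A$ and an automorphism $\sigma$ of $F$ with $\sigma(x)^a=x^{a'}$ for all $x$. The Zariski closure of the graph of $\sigma$ is then a one-dimensional algebraic subgroup of $(\overline F{}^2,+)$ inside the curve $y^a=x^{a'}$. Its tangent lines are parallel. Where $xy\neq0$ the curve is smooth with slope $a'y/(ax)$. So $\sigma(x)/x$ is constant, $\sigma$ is the identity and $a=a'$, a contradiction.

By the proof of Proposition~\ref{rings}, $R^A$ is a finitely generated $U$-module. Write its generators as integer combinations of points of $P(F)$ and clear denominators. We get $P(\lambda)R^A\subseteq U$ for some $\lambda\ne0$.
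\end{proof}

\subsection{Two counterexamples}

An action of $H$ on a countable abelian group $M$ by automorphisms gives a system on $\widehat M$ with Haar measure. Its characters $e_m$, $m\in M$, satisfy $T_ge_m=e_{g\cdot m}$. The following construction is in the spirit of Ledrappier's example \cite{Led}. A different failure of polynomial ergodic theorems in groups of infinite rank, concerning recurrence, appears in \cite{Ze}.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $M$ be the group of locally constant functions $\F_3^{\N}\to\F_4$, and let $\gamma\in\F_4$ have multiplicative order $3$. An element $g\in R$ can be evaluated at any $u\in\F_3^\N$. We let it act on $M$ as multiplication by $u\mapsto\gamma^{g(u)}$.

Let $(m_1,m_2)\ne(0,0)$. A nonzero $m_i$ has open, hence infinite, support; choose distinct points $u_1,\dots,u_N$ in it. The character $T_{n^2}e_{m_1}\otimes T_{2n^2}e_{m_2}$ determines $n(u_1)^2,\dots,n(u_N)^2$. Evaluation at these points maps $R$ onto $\F_3^N$, so orthogonality of characters gives
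\[\big\|\E_{n\in R}T_{n^2}e_{m_1}\otimes T_{2n^2}e_{m_2}\big\|_2^2\le(5/9)^N.\]
As $N$ is arbitrary, condition (ii) holds. Condition (i) follows since $2n^2-n^2=n^2$. Every nonzero element of $M$ has an infinite orbit, so the system is weakly mixing.

A square in $\F_3$ is $0$ or $1$, so $y=\gamma^{n(u)^2}$ satisfies $y^2+(1+\gamma)y=\gamma$. Regarding $1$, $\gamma$ and $1+\gamma$ as constant elements of $M$, we obtain
\[T_{n^2}e_{1+\gamma}\cdot T_{2n^2}e_1=e_\gamma\quad\text{for every }n\in R.\]
The two functions on the left have integral zero, so joint ergodicity fails.
\end{proof}

\begin{example}\label{det}
Let $H$ be the group of symmetric $L\times L$ integer matrices, and let $p(n)=nn^{\mathsf T}$ for $n\in\Z^L$. Let $H$ act by translation on the group $M$ of integer polynomials on $H$. The determinant is affine along directions of rank one, so
\[e_{\det}\cdot T_{p(n)}e_{-2\det}\cdot T_{2p(n)}e_{\det}=1.\]
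The form $\partial_{h_1}\cdots\partial_{h_L}\det$ vanishes only on a set of density zero. Hence every box seminorm of $e_{\det}$ along $L$ subgroups of finite index is zero. For the quadratics $p$ and $2p$, Theorem~\ref{A} therefore requires $s>L/2$.
\end{example}

\section{PET induction modulo a subgroup}\label{s:pet}

Fix a family $0,q_1,\dots,q_k$ of degree at most $b$, with $k\ge1$, and let $\cP$ and $\cL$ be as in Section~\ref{s:range}. A subgroup of $H$ is \emph{admissible} if it has finite index in a member of $\cL$. A member $K$ of $\cL$ is \emph{saturated} if it has infinite index in every strictly larger member. In a Noetherian family, every admissible group has finite index in a saturated one.

\begin{proposition}\label{pet}
Let $K$ be saturated and contain none of the $H(q_j)$. Suppose that $f$ is $K$-invariant and
\[\E_{n\in G}\int f\cdot T_{q_1(n)}f_1\cdots T_{q_k(n)}f_k\,d\mu\ne0.\]
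Then $\|f\|_{K_1,\dots,K_s}>0$ for some admissible groups $K_1,\dots,K_s$, each containing $K$ with infinite index, where $s$ is bounded in terms of $k$ and $b$.
\end{proposition}

A \emph{configuration} is a finite set $Q$ of nonzero polynomials vanishing at $0$, with a $1$-bounded function $f_q$ attached to each $q\in Q$. Any list of nonconstant polynomials and $1$-bounded functions gives a configuration: absorb the constant terms into the functions, and multiply functions attached to equal polynomials. We do this without further mention. Put
\[\Lambda(f;Q)=\E_{n\in G}\int f\prod_{q\in Q}T_{q(n)}f_q\,d\mu.\]
For $a\in Q$ and $m\in G$, the \emph{vdC-operation} $(a,m)$ deletes $a$ and gives every other $q\in Q\cup\{0\}$ a companion
\[q^m\coloneqq q+\partial_m(q-a)=a+(q-a)(\cdot+m).\]
With $f_0=f$, the resulting average is
\[\Lambda_m=\E_{n\in G}\int\prod_{q\in(Q\cup\{0\})\setminus\{a\}}T_{q(n)}f_q\cdot T_{q^m(n)}f_q\,d\mu.\]

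\begin{lemma}\label{vdc}
For every finite nonempty $\Phi\subseteq G$ we have $|\Lambda(f;Q)|^2\le\E_{m,m'\in\Phi}\Lambda_{m-m'}$.
\end{lemma}

\begin{proof}
Let $v_n=\prod_{q\ne a}T_{(q-a)(n)}f_q$, where $q=0$ is included. Then $\Lambda(f;Q)=\E_n\langle f_a,\E_{m\in\Phi}v_{n+m}\rangle$ and $\Lambda_m=\E_n\langle v_{n+m},v_n\rangle$. Apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{game}
Let $Q$ be a finite set of polynomials of degree at most $b$, taken modulo constants. In one round we choose $a\in Q$, an opponent chooses $m\in G$, and $Q$ is replaced by $\{q,q^m\colon q\in Q\setminus\{a\}\}$. We can reach the empty set in a number of rounds bounded in terms of $|Q|$ and $b$.
\end{lemma}

\begin{proof}
Induct on the largest degree $d$ of a difference of two members of $Q$. If $|Q|\le1$, at most one round is needed. Otherwise put $q$ and $q'$ in the same class when $\deg(q-q')<d$. Since $\deg\partial_m(q-a)<d$, each $q^m$ lies in the class of $q$. We may therefore empty the classes one after another by the inductive hypothesis. A round at most doubles the size of each class, so the total number of rounds is bounded.
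\end{proof}

\begin{proof}[Proof of Proposition~\ref{pet}]
We may assume that all functions are $1$-bounded. Let $\cP_0=\{q\in\cP\colon H(q)\subseteq K\}$, and for $d\ge1$ define
\[N_d(q)=\{m\in G\colon\partial_mq\in\cP_{d-1}\},\qquad\cP_d=\{q\in\cP\colon[G:N_d(q)]<\infty\}.\]
The set $N_d(q)$ is the stabilizer of $q$ for the translation action on $\cP/\cP_{d-1}$. It follows inductively that the $\cP_d$ are increasing translation invariant subgroups, and that $\cP_b=\cP$. We start with a nonempty configuration $Q\subseteq\cP\setminus\cP_0$ such that $\Lambda(f;Q)\ne0$.

\smallskip
\noindent\textbf{Step 1: reduction to $\cP_1$.}
Suppose that $Q\subseteq\cP_d\setminus\cP_0$ with $d\ge2$, and let $a\in Q\setminus\cP_{d-1}$. Let $N$ be the intersection of the groups $N_d(q)$, $q\in Q$, and of those groups $N_1(q-a)$, $q\in Q$, which have finite index. Then $N$ has finite index, and
\begin{equation}\label{cong}
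q^m\equiv q\pmod{\cP_{d-1}}\quad\text{for all }m\in N,\ q\in Q\cup\{0\}.
\end{equation}
For $q\in(Q\cup\{0\})\setminus\{a\}$, consider the set of $m\in N$ with $q^m\in\cP_0$. It lies in one coset of $N_1(q-a)$, so it has density zero if this group has infinite index. If the index is finite, then $q\ne0$ because $a\notin\cP_1$. In that case $q^m\equiv q\not\equiv0\pmod{\cP_0}$ for all $m\in N$, and the set is empty.

Lemma~\ref{vdc}, applied along a F\o lner sequence of $N$, now gives $m\in N$ such that $\Lambda_m\ne0$ and no $q^m$ lies in $\cP_0$. Thus $\Lambda_m=\Lambda(f;Q')$, with the same $f$, for a configuration $Q'\subseteq\cP_d\setminus\cP_0$ with $1\le|Q'|\le2|Q|$. By \eqref{cong}, the set $Q'\setminus\cP_{d-1}$ arises from $Q\setminus\cP_{d-1}$ by one round of Lemma~\ref{game}. Choosing $a$ as in that lemma, we reach a configuration inside $\cP_{d-1}$ after boundedly many operations. Repeating for smaller $d$, we may assume that $Q\subseteq\cP_1\setminus\cP_0$, with $|Q|$ bounded in terms of $k$ and $b$.

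\smallskip
\noindent\textbf{Step 2: the new subgroups.}
Now let $N=\bigcap_{q\in Q}N_1(q)$. For $q\in Q$, $m\in N$ and $n\in G$ we have
\begin{equation}\label{lin}
q(n+m)\equiv q(n)+q(m)\pmod K.
\end{equation}
So $K_q\coloneqq q(N)+K$ is a group, and $q$ takes finitely many values modulo $K_q$. The group $(H(q)+K)/K_q$ is therefore finitely generated. It has no nonzero homomorphism to $\Z$, since a bounded polynomial $G\to\Z$ is constant. Hence it is finite, and $K_q$ is admissible. As $K$ is saturated and $q\notin\cP_0$, the index of $K$ in $K_q$ is infinite.

\smallskip
\noindent\textbf{Step 3: the seminorm bound.}
Let $\cK=(K_q)_{q\in Q}$. Let $Q'$ be any configuration whose members are congruent modulo $\cP_0$ to members of $Q$, and which can be emptied within $j$ rounds. We claim that
\[|\Lambda(f';Q')|\le\|f'\|_{\cK^{\times(j+1)}}\]
for every $1$-bounded $K$-invariant $f'$. With Lemma~\ref{game}, this finishes the proof.

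If $Q'$ is empty, the left side is $|\int f'\,d\mu|$ and the claim holds. Otherwise let $a\in Q'$ be the first move, with $a\equiv q\in Q$ modulo $\cP_0$. For $m\in N$, every companion is congruent modulo $\cP_0$ to the polynomial it comes from. By \eqref{lin}, the companion $-\partial_ma$ of $0$ equals the constant $-q(m)$ modulo $K$. So the two copies of $f'$ combine into $\Delta_{-q(m)}f'$. Lemma~\ref{vdc} and induction on $j$ give
\[|\Lambda(f';Q')|^2\le\E_{m,m'\in\Phi}\|\Delta_{q(m')-q(m)}f'\|_{\cK^{\times j}}\]
for every finite nonempty $\Phi\subseteq N$. Along a F\o lner sequence of $N$, the law of $q(m')-q(m)$ on $K_q/K$ is asymptotically invariant. By H\"older's inequality and Lemma~\ref{hk}(i), the upper limit of the right side is at most $\|f'\|^2_{\cK^{\times j},K_q}\le\|f'\|^2_{\cK^{\times(j+1)}}$.
\end{proof}

\section{Characteristic factors and their applications}\label{s:char}

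\subsection{The general theorem}

For polynomials $p_0,\dots,p_k\colon G\to H$ with $k\ge1$, write
\[\Lambda(f_0,\dots,f_k)=\E_{n\in G}\int\prod_{j=0}^kT_{p_j(n)}f_j\,d\mu=\int f_i\,D\,d\mu,\qquad D=\E_{n\in G}\prod_{j\ne i}T_{(p_j-p_i)(n)}f_j.\]
We call $D$ a \emph{dual function at the index $i$}.

\begin{theorem}\label{main}
Let $p_0,\dots,p_k\colon G\to H$ be a Noetherian family, let $0\le i\le k$ and put $\cH=(H(p_i-p_j))_{j\ne i}$. On every $H$-system, every dual function at the index $i$ is measurable with respect to $Z_{\cH^{\times\infty}}$. If the family has finite height, $\infty$ may be replaced by an integer depending only on the family.
\end{theorem}

Theorem~\ref{A} follows from Theorem~\ref{main} and Proposition~\ref{rings}, on taking $p_0=0$ and letting $f_0$ be the limit \eqref{avg}.

\subsection{Proofs of the applications assuming Theorem~\ref{main}}

Here $p_0=0$ and $H_j\coloneqq H(p_j)$. For $1\le l\le k+1$, call $(f_0,\dots,f_k)$ \emph{$l$-reduced} if $f_j$ is $Z_{H_j,H_j}$-measurable for all $j\ge l$. Every tuple is $(k+1)$-reduced. The next proposition is proved in Section~\ref{s:low}.

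\begin{proposition}[Degree lowering]\label{lower}
Let $1\le l\le k$ and $K=H_l$. Let $D$ be the dual function at the index $l$ of an $(l+1)$-reduced tuple, and suppose that $D$ is $Z_{K^{\times\infty}}$-measurable. Assume one of the following.
\begin{itemize}
\item[(a)] On the given system, $|\Lambda(f_0',\dots,f_k')|\le\|f_l'\|_K$ for all $1$-bounded $l$-reduced tuples.
\item[(b)] On every system, $\Lambda(f_0',\dots,f_k')=0$ for all $l$-reduced tuples with $\E(f_l'|\cE(K))=0$.
\end{itemize}
Then $D$ is $Z_{K,K}$-measurable.
\end{proposition}

We also need a substitute for Weyl's equidistribution theorem.

\begin{lemma}\label{weyl}
Suppose that the family $0,p$ is Noetherian and $p(0)=0$. Then $\beta(\chi)\coloneqq\E_{n\in G}\chi(p(n))$ vanishes for all but countably many characters $\chi$ of $H(p)$.
\end{lemma}

\begin{proof}
Otherwise the symmetric Borel set $\{\beta\ne0\}$ carries a symmetric probability measure $\sigma$ without atoms. The Gaussian $H(p)$-system with spectral measure $\sigma$ is weakly mixing. By Theorem~\ref{main}, $\E_nT_{p(n)}f=\int f\,d\mu$ on this system for all bounded $f$, hence for all $f\in L^2$. For the generating Gaussian variable this says that $\int|\beta|^2d\sigma=0$, a contradiction.
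\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The argument applies to every Noetherian family $0,p_1,\dots,p_k$. We may assume that $p_j(0)=0$. In both directions, each $(T_{p_j(n)})_n$ with $j\ge1$ is ergodic, so each $H_j$ acts ergodically and $Z_{H_j,H_j}$ is the Kronecker factor. If $f_1,\dots,f_k$ are unimodular eigenfunctions of $H$ with characters $\chi_j$, then
\begin{equation}\label{eig}
\E_n\prod_jT_{p_j(n)}f_j=c\prod_jf_j,\qquad\E_n\bigotimes_jT_{p_j(n)}f_j=c\bigotimes_jf_j,\qquad c=\E_n\prod_j\chi_j(p_j(n)).
\end{equation}

Assume (i) and (ii). We show by induction on $l$ that $\Lambda(f_0,\dots,f_k)=\prod_j\int f_j\,d\mu$ for $l$-reduced tuples. By (ii), $c=0$ in \eqref{eig} unless all the $\chi_j$ are trivial, and the case $l=1$ follows by approximation. Suppose that the identity holds for $l$, and let $D$ be the dual function at $l$ of an $(l+1)$-reduced tuple. All the groups $H(p_l-p_j)$, $j\neq l$, act ergodically. So $D$ is $Z_{H_l^{\times\infty}}$-measurable by Theorem~\ref{main} and Lemma~\ref{hk}(iv). The inductive hypothesis gives condition (a) of Proposition~\ref{lower}. We may therefore replace $f_l$ by $\E(f_l|Z_{H_l,H_l})$, which makes the tuple $l$-reduced. The case $l=k+1$ is joint ergodicity.

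Conversely, assume joint ergodicity. For $i\ne j$ we have $\E_n\int T_{(p_i-p_j)(n)}f\cdot f'\,d\mu=\int f\,d\mu\int f'\,d\mu$, which gives (i). By \eqref{eig}, the identity required in (ii) holds for tensor products of eigenfunctions. It remains to treat $f_1\otimes\dots\otimes f_k$ when some $f_i$ is orthogonal to the Kronecker factor. For any $f'$, the complex measure $\sigma$ on $\widehat{H_i}$ with Fourier coefficients $\langle T_gf_i,f'\rangle$ has no atoms. Lemma~\ref{weyl} for $p_i$ gives
\[\E_n|\langle T_{p_i(n)}f_i,f'\rangle|^2=\iint\beta(\chi\overline{\chi'})\,d\sigma(\chi)\,d\overline\sigma(\chi')=0.\]
So $\E_n\bigotimes_jT_{p_j(n)}f_j$ is orthogonal to all tensor products, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(i) We show by induction on $l$ that, on every system, $\Lambda$ vanishes on $l$-reduced tuples with $\E(f_i|\cE(H_i))=0$ for some $i\ge1$.

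Let $l=1$. Approximating one function at a time by Lemma~\ref{wiener}, we may assume that $f_j$ is an $H_j$-Wiener function for each $j\ge1$. For $j=i$ we subtract from the approximant its conditional expectation on $\cE(H_i)$, which preserves the hypothesis. Then \eqref{avg} equals, almost everywhere,
\[\sum_{\chi\in\widehat{H_1}\times\dots\times\widehat{H_k}}\E_n\chi(\bp(n))\prod_{j=1}^k(f_j)_{\chi_j}(x).\]
By independence and Lemma~\ref{weyl} for $\bp$, the first factor vanishes outside a fixed countable set of $\chi$. For each fixed $\chi$ we have $(f_i)_{\chi_i}=0$ almost everywhere. So the sum is $0$.

For the inductive step, let $D$ be the dual function at $l$ of an $(l+1)$-reduced tuple. Independence implies that each $H(p_l-p_j)$, $j\ne l$, contains a subgroup of finite index of $H_l$. So $D$ is $Z_{H_l^{\times\infty}}$-measurable by Theorem~\ref{main} and Lemma~\ref{hk}(iv). By Proposition~\ref{lower}(b) we may replace $f_l$ by $\E(f_l|Z_{H_l,H_l})$, and the inductive hypothesis applies.

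(ii) Let $u_j=\E(1_A|\cE(H_j))$. By \cite[Lemma~1.6]{Chu}, $\int1_Au_1\cdots u_k\,d\mu\ge\mu(A)^{k+1}$. Approximate each $u_j$ by a finite sum of eigenfunctions, and extend their characters to $H$. This gives a polynomial $\phi\colon G\to(\mathbb S^1)^r$, with coordinates of the form $\chi(p_j(n))$, and a neighborhood $V$ of the identity, such that
\[\int1_A\prod_jT_{p_j(n)}u_j\,d\mu\ge\mu(A)^{k+1}-\varepsilon/2\quad\text{whenever }\phi(n)\in V.\]
Let $w=\psi\circ\phi$, where $\psi\ge0$ is continuous, supported in $V$ and positive at the identity. Translation acts unipotently, hence distally, on the compact group of polynomials $G\to(\mathbb S^1)^r$ of bounded degree. So $\phi$ is uniformly recurrent, and $\E_nw(n)>0$.

Part (i) remains true with a weight $\prod_j\chi_j(p_j(n))$. Indeed, apply it to the functions $f_j\otimes z_j$ on the product of $X$ with the rotation of $(\mathbb S^1)^k$ by $(\chi_1,\dots,\chi_k)$; the spectral measure of $f_i\otimes z_i$ is a translate of that of $f_i$. By uniform approximation, (i) holds with the weight $w$. Therefore
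\[\E_nw(n)\int1_A\prod_jT_{p_j(n)}1_A\,d\mu=\E_nw(n)\int1_A\prod_jT_{p_j(n)}u_j\,d\mu\ge\big(\mu(A)^{k+1}-\varepsilon/2\big)\E_nw(n).\]
The set in (ii) thus has positive lower density along every F\o lner sequence, so it is syndetic.
\end{proof}

\subsection{The induction proving Theorem~\ref{main}}

We may take $i=0$. Put $q_j=p_j-p_0$, so that $\cH=(H(q_1),\dots,H(q_k))$. A \emph{dual product of length $r$} is a product of $r$ dual functions at the index $0$. It is itself a dual function for the family on $G^r$ consisting of $0$ and the maps $(n_1,\dots,n_r)\mapsto q_j(n_a)$, $1\le a\le r$. This larger family has the same degree and the same collection $\cL$. So Proposition~\ref{pet} applies to it, with $s$ bounded in terms of $k$, $b$ and $r$.

\begin{definition*}
Let $t\colon\N\to\N\cup\{\infty\}$. A subgroup $K$ is \emph{$t$-good} if, on every $H$-system, $\int fD\,d\mu=0$ whenever $D$ is a dual product of length $r$ and $f$ is a $K$-invariant function with $\Pi_{\cH^{\times t(r)}}f=0$.
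\end{definition*}

Theorem~\ref{main} follows once the trivial group is shown to be $t$-good, with $t$ finite in the case of finite height. The remaining ingredient is proved in Section~\ref{s:ex}.

\begin{proposition}[Exchanging a good subgroup]\label{exchange}
Let $K$ be $t$-good.
\begin{itemize}
\item[(i)] Every subgroup of finite index in $K$ is $(t+1)$-good.
\item[(ii)] If $\cK$ is a list of $e\ge0$ subgroups and $D$ is a dual product of length $r$, then
\[\Pi_{\cK,K}D=\Pi_{\cK,K}\,\Pi_{\cK,\cH^{\times t(2^er)}}D.\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} assuming Proposition~\ref{exchange}]
The trivial group is admissible, so by Proposition~\ref{exchange}(i) it is enough to show that every saturated $K$ is good. In general we take $t\equiv\infty$ and use Noetherian induction. In the case of finite height we induct on the largest length of a chain of saturated groups above $K$, and we produce a finite $t$ depending only on that length, $k$ and $b$.

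If $K$ contains some $H(q_j)$, then $\cI(K)\subseteq Z_\cH$, so $K$ is $1$-good. Assume that it contains none. An admissible group containing $K$ with infinite index has finite index in a saturated group strictly larger than $K$. By the inductive hypothesis and Proposition~\ref{exchange}(i), all such admissible groups are $t'$-good for a common $t'$.

Let $D$ be a dual product of length $r$, and let $K_1,\dots,K_s$ be such groups, with $s$ at most the bound from Proposition~\ref{pet}. Define $u_s=0$ and $u_{l-1}=u_l+t'(2^{l-1+ku_l}r)$; when $t'\equiv\infty$, put $u_l=\infty$ for all $l<s$. Consider the lists
\[\cN_l=(K_1,\dots,K_l,\cH^{\times u_l}),\qquad0\le l\le s.\]
Apply Proposition~\ref{exchange}(ii) to $K_l$ and $\cK=(K_1,\dots,K_{l-1},\cH^{\times u_l})$. If $u_l=\infty$, use finite multiplicities and pass to the limit. We obtain $\Pi_{\cN_l}D=\Pi_{\cN_l}\Pi_{\cN_{l-1}}D$, and hence
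\[\Pi_{K_1,\dots,K_s}D=\Pi_{\cN_s}\Pi_{\cN_{s-1}}\cdots\Pi_{\cN_0}D.\]
Let $t(r)$ be the largest value of $u_0$ over the permitted $s$. The projections commute, so
\begin{equation}\label{chain}
(1-\Pi_{\cH^{\times t(r)}})\Pi_{K_1,\dots,K_s}D=0.
\end{equation}

Put $D'=\Pi_K(1-\Pi_{\cH^{\times t(r)}})D$. This function is bounded and $K$-invariant. By \eqref{chain} and Lemma~\ref{hk}(v), $\|D'\|_{K_1,\dots,K_s}=0$ for every list as above. Proposition~\ref{pet} now gives $\int D'D\,d\mu=0$. As $D'$ is an orthogonal projection of $D$, it follows that $D'=0$. Finally, if $f$ is $K$-invariant and $\Pi_{\cH^{\times t(r)}}f=0$, then $\int fD\,d\mu=\int fD'\,d\mu=0$. So $K$ is $t$-good.
\end{proof}

\section{Proof of Proposition~\ref{lower}}\label{s:low}

Fix $r\ge1$ and put $f=D-\Pi_{K^{\times(r+1)}}D$. We show that $\|f\|_{K^{\times(r+2)}}=0$. This means that $\Pi_{K^{\times(r+2)}}D=\Pi_{K^{\times(r+1)}}D$, and letting $r\to\infty$ gives $D=\Pi_{K,K}D$.

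After scaling, we may assume that $f$ and the $f_j$ are $1$-bounded. Write $D=\E_nF_n$, where $F_n=\prod_{j\ne l}T_{(p_j-p_l)(n)}f_j$. For $h\in K^r$ put $|h|=h_1+\dots+h_r$ and $u_h=\cD_K(\Delta_hf)$. For $\bh=(h^0,h^1)\in K^{2r}$ put
\[U_\bh=\prod_{\omega\in\{0,1\}^r}u_{h^\omega},\qquad f_{j,\bh}=\prod_{\omega\in\{0,1\}^r}T_{|h^\omega|}f_j,\qquad\Lambda_\bh=\Lambda(f_{0,\bh},\dots,U_\bh,\dots,f_{k,\bh}),\]
with $U_\bh$ in position $l$. The tuple defining $\Lambda_\bh$ is $1$-bounded and $l$-reduced. Let $(\Phi_N)$ be a F\o lner sequence of $K$.

\smallskip
\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{inter}
\|f\|_{K^{\times(r+2)}}^{2^{2r+2}}\le\E_{\bh\in K^{2r}}\Lambda_\bh.
\end{equation}
In the cube average defining $\|f\|_{K^{\times(r+2)}}^{2^{r+2}}$, the copy of $f$ at the vertex $(1,\dots,1,0,0)$ may be replaced by $D$. Indeed, put $D-f$ at that vertex and fix the last parameter $g$. What remains is a cube average of order $r+1$ with an entry $(D-f)T_gf$. This entry is orthogonal to $Z_{K^{\times(r+1)}}$, so the average is zero. Hence
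\[\|f\|_{K^{\times(r+2)}}^{2^{r+2}}=\lim_{N\to\infty}\E_{n\in G}\int\E_{h\in\Phi_N^r}T_{|h|}F_n\cdot u_h\cdot c_h\,d\mu,\qquad c_h=\prod_{\omega\ne(1,\dots,1)}T_{\omega\cdot h}f.\]
The function $c_h$ is of lower order in $h$. Applying \eqref{box} for each $n$ and $x$, together with H\"older's inequality, gives \eqref{inter}.

\smallskip
\noindent\textbf{Step 2.} We claim that
\begin{equation}\label{small}
\E_{\bh\in K^{2r}}\|U_\bh\|_K^2=0.
\end{equation}
Fix $h^1$ and write $h=h^0$. Then $U_\bh=u_hc_h'$, with $c'$ of lower order. By \eqref{D2}, $u_h$ is an average of translates $T_g\Delta_hf$ multiplied by $1$-bounded $K$-invariant functions. Also $\Delta_hf=T_{|h|}f\cdot c_h$. The triangle inequality therefore gives
\[\E_{h\in\Phi_N^r}\|U_\bh\|_K\le\sup_{c''}\E_{h\in\Phi_N^r}\|T_{|h|}f\cdot c_h''\|_K,\]
where $c''$ ranges over families of lower order. By \eqref{box},
\begin{align*}
\E_{h\in\Phi_N^r}\|T_{|h|}f\cdot c_h''\|_K^2&=\E_{g\in K}\int\E_{h\in\Phi_N^r}T_{|h|}\Delta_gf\cdot\Delta_gc_h''\,d\mu\\
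&\le\Big(\E_{g\in K}\E_{\bh\in\Phi_N^{2r}}\int\prod_\omega T_{|h^\omega|}\Delta_gf\,d\mu\Big)^{1/2^r}.
\end{align*}
The last expression depends on neither $c''$ nor the fixed $h^1$, and it tends to $\|f\|_{K^{\times(r+1)}}^2=0$. This proves \eqref{small}.

\smallskip
\noindent\textbf{Step 3.} Under (a) we have $|\Lambda_\bh|\le\|U_\bh\|_K$, so \eqref{inter} and \eqref{small} finish the proof.

Under (b) we realize the average over $\bh$ on a single system. For $\tau\in\{0,1,*\}^r$ put $\ell_\tau(\bh)=\sum_{a\colon\tau_a\ne*}h_a^{\tau_a}$. Let $Y=X^{\{0,1,*\}^r}$ carry the diagonal action and the self-joining $\lambda$ given by
\[\int\bigotimes_\tau v_\tau\,d\lambda=\E_{\bh\in K^{2r}}\int\prod_\tau T_{\ell_\tau(\bh)}v_\tau\,d\mu.\]
On $Y$ define
\[\tilde f_j=\prod_{\omega\in\{0,1\}^r}f_j(x_\omega),\qquad U=\prod_{\omega\in\{0,1\}^r}\cD_K\Big(\prod_{\tau\colon\tau_a\in\{\omega_a,*\}\text{ for all }a}f(x_\tau)\Big).\]
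The tuple $(\tilde f_0,\dots,U,\dots,\tilde f_k)$ is $l$-reduced. Expanding each $\cD_K$ as an average and changing the order of averaging, we find
\[\Lambda_Y(\tilde f_0,\dots,U,\dots,\tilde f_k)=\E_\bh\Lambda_\bh,\qquad\int\Delta_gU\,d\lambda=\E_\bh\int\prod_\omega\Delta_gu_{h^\omega}\,d\mu.\]
The second quantity is nonnegative by \eqref{box}, and its mean over $g\in K$ is zero by \eqref{small}. By Wiener's lemma the spectral measure of $U$ has no atoms, that is, $\E(U|\cE(K))=0$. Condition (b) on $Y$ gives $\E_\bh\Lambda_\bh=0$, and \eqref{inter} finishes the proof.\qed

\section{Proof of Proposition~\ref{exchange}}\label{s:ex}

(i) Let $K'$ have finite index in $K$, let $D$ be a dual product of length $r$, and let $f$ be $K'$-invariant with $\Pi_{\cH^{\times(t(r)+1)}}f=0$. Write $D=\E_{n\in G^r}F_n$, where $F_n=\prod_{a,j}T_{q_j(n_a)}f_{a,j}$. Then $\tilde D=\E_{n\in G^r}F_n\otimes F_n$ is a dual product of length $r$ on $X\times X$. The function
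\[\tilde f=\sum_{c\in K/K'}T_cf\otimes T_cf\]
is $K$-invariant, and $\Pi_{\cH^{\times t(r)}}\tilde f=0$ by Lemma~\ref{hk}(ii). Since $K$ is $t$-good,
\[0=\int\tilde f\tilde D\,d(\mu\otimes\mu)=\E_{n\in G^r}\sum_{c\in K/K'}\Big|\int T_cf\cdot F_n\,d\mu\Big|^2\ge\Big|\int fD\,d\mu\Big|^2.\]

(ii) Put $u=t(2^er)$, $\mathcal Z=Z_{\cK,\cH^{\times u}}$ and $f=D-\E(D|\mathcal Z)$. We must show that $\|f\|_{\cK,K}=0$.

Consider the system $Y=(X^{2^e},\mu_\cK)$ with the diagonal action. By Lemma~\ref{hk}(iii), $f^{\otimes2^e}$ is orthogonal to $Z_{\cH^{\times u}}(Y)$. By Lemma~\ref{hk}(v), so is the $K$-invariant function $U=\E(f^{\otimes2^e}|\cI(K))$. Each coordinate projection $Y\to X$ is a factor map, so $D^{\otimes2^e}$ is a dual product of length $2^er$ on $Y$. Since $K$ is $t$-good,
\begin{equation}\label{mixed}
0=\int U\cdot D^{\otimes2^e}\,d\mu_\cK=\E_{g\in K}\int(D\cdot T_gf)^{\otimes2^e}\,d\mu_\cK.
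\end{equation}
The function $D-f$ is $\mathcal Z$-measurable and $\E(T_gf|\mathcal Z)=0$, so $(D-f)T_gf$ is orthogonal to $\mathcal Z$. It therefore has integral zero, and when $e\ge1$ its seminorm $\|\cdot\|_\cK$ vanishes, because $Z_\cK\subseteq\mathcal Z$. So $D\cdot T_gf$ may be replaced by $f\cdot T_gf$ in \eqref{mixed}. This gives
\[\|f\|_{\cK,K}^{2^{e+1}}=\E_{g\in K}\int(f\cdot T_gf)^{\otimes2^e}\,d\mu_\cK=0,\]
as required.\qed

\end{document}
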